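\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,esint}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{es}[teo]{Example}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\PI}{{\mathsf{PI}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\tsigma}{\widetilde\sigma}

\numberwithin{equation}{section}

\title[The optimal integrability condition for $H=W$]{The optimal integrability condition for $H=W$ in weighted Sobolev spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

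\begin{document}

\begin{abstract}
We determine which integrability properties of a weight $\rho$ force Lipschitz functions to be dense in the weighted Sobolev space $W^{1,p}_\rho(X,\ud,\mm)$, when $\mm$ is doubling and supports a $1$-Poincar\'e inequality. We prove density under a divergence condition on the decreasing rearrangements of $\rho$ and $\rho^{-1/(p-1)}$. This condition is weaker than the moment condition of Zhikov and of Ambrosio, Pinamonti and Speight, and it implies no higher integrability. We then prove the converse in every compact space of this kind whose measure is not concentrated on countably many rectifiable curves: if the condition fails, then density fails for a weight with exactly the same distribution as $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

A weight $\rho$ on a metric measure space $(X,\ud,\mm)$ can enter the definition of a Sobolev space in two ways. One can apply the theory of \cite{Che,Sha,HKST} to the measure $\rho\mm$, which gives $W^{1,p}(X,\ud,\rho\mm)$. Alternatively, one can keep the minimal $1$-weak upper gradient $|\nabla f|_w$ of the unweighted structure and use the weight only to measure its size, which gives
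\[
W^{1,p}_\rho:=\left\{f\in W^{1,1}(X,\ud,\mm):\ |f|+|\nabla f|_w\in L^p(\rho\mm)\right\}.
\]
Here $1<p<\infty$, $\rho\in L^1_{\rm loc}(\mm)$ and $\sigma:=\rho^{-1/(p-1)}\in L^1(\mm)$. Suppose that $\mm$ is doubling and supports a $1$-Poincar\'e inequality. Ambrosio, Pinamonti and Speight \cite{APS} proved that $W^{1,p}(X,\ud,\rho\mm)$ is then the closure $H^{1,p}_\rho$ of Lipschitz functions in $W^{1,p}_\rho$. The two constructions therefore agree precisely when
\begin{equation}\label{eq:HW}
H^{1,p}_\rho=W^{1,p}_\rho .
\end{equation}

This equality can fail in the plane, even if all powers of $\rho$ and $\rho^{-1}$ are integrable \cite{CS}; see also \cite{Zh98}. It holds for Muckenhoupt weights \cite{Kil,APS}, a fact recently extended to Banach function spaces in \cite{CCR}. Conditions of Muckenhoupt type restrict the position of the large and small values of $\rho$. Zhikov \cite{Zh13} discovered that a restriction on their size alone can be enough. His condition, for general $p$, reads
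\begin{equation}\label{eq:Zhikov}
\liminf_{n\to\infty}\frac{1}{n^p}\|\rho\|_{L^n(\mm)}\|\rho^{-1}\|_{L^n(\mm)}<\infty .
\end{equation}
He treated $p=2$ in Euclidean domains, and other exponents, including variable ones, were considered in \cite{Sur,ZS}. The implication from \eqref{eq:Zhikov} to \eqref{eq:HW} in metric measure spaces is \cite[Theorem~4.1]{APS}. To our knowledge, \eqref{eq:Zhikov} is the weakest sufficient condition of this type in the literature.

In this paper we find the exact condition. Write $f^*$ for the decreasing rearrangement of $f$, and $p'=p/(p-1)$. Our first main result, Theorem~\ref{thm:suff}, is that \eqref{eq:HW} holds as soon as
\begin{equation}\label{eq:div}
\int_0\biggl(\int_0^t\rho^*(s)\,\ud s\biggr)^{-1/p}\biggl(\int_0^t\sigma^*(s)\,\ud s\biggr)^{-1/p'}\ud t=\infty ,
\end{equation}
where the divergence is at $t=0$. It is enough that this be true locally. In terms of moments, \eqref{eq:div} follows from the Carleman type condition
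\begin{equation}\label{eq:Carleman}
\sum_{n=1}^\infty\bigl(\|\rho\|_{L^n(\mm)}\|\rho^{-1}\|_{L^n(\mm)}\bigr)^{-1/p}=\infty ,
\end{equation}
which is already strictly weaker than \eqref{eq:Zhikov}. But \eqref{eq:div} also holds for some weights such that neither $\rho$ nor $\sigma$ belongs to any $L^{r}(\mm)$ with $r>1$.

Our second main result, Theorem~\ref{thm:nec}, is the converse. Assume in addition that $X$ is compact and that $\mm$ is not concentrated on countably many rectifiable curves. Then, for every $p>1$ and every weight $\rho$,
\begin{equation}\label{eq:iff}
\text{\eqref{eq:div} holds}\quad\Longleftrightarrow\quad
H^{1,p}_{\trho}=W^{1,p}_{\trho}\ \text{ for every $\trho$ with the distribution of $\rho$.}
\end{equation}
Thus, in each such space, every sufficient condition for \eqref{eq:HW} which depends only on the distribution of the weight implies \eqref{eq:div}. This covers cubes in $\R^n$ for $n\geq2$ and, more generally, all compact Ahlfors regular spaces of dimension larger than one with a $1$-Poincar\'e inequality. The assumption on curves cannot be dropped, because on an interval \eqref{eq:HW} holds for all weights. Both implications in \eqref{eq:iff} appear to be new even for $p=2$ on the unit square.

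As in \cite{Zh13,APS}, the proof of the first result rests on averaging Lipschitz truncations (a tool going back to \cite{AF}) over the truncation level. We estimate the average with Hardy's inequality, in place of $L^r$ bounds for the maximal operator. This shows that a function in $W^{1,p}_\rho$ is a limit of convex combinations of its own truncations, and neither reflexivity of $W^{1,p}_\rho$ nor a change of weight is needed.

For the second result we use Zhikov's principle of separating a function from $H^{1,p}_\rho$ by a divergence free vector field. In Euclidean spaces this principle was implemented with Cantor sets by Balci, Diening and Surnachev \cite{BDS}, and on a logarithmic scale, for borderline double phase energies, by Balci and Surnachev \cite{BaS}. We have to handle an arbitrary distribution in a space with no explicit geometry. We do so by concentrating a gradient and a flux alternately, in the spirit of Faraco's staircase laminates \cite{Far}. The main difficulty is to concentrate a flux on a prescribed fraction of a given set while hardly changing its divergence. This is where the assumption on curves is used.

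The paper is organized as follows. Section~\ref{sec:2} collects the facts we need on Sobolev functions and on Cheeger's differential. Section~\ref{sec:3} contains the definitions of the weighted spaces and of the divergence condition, together with two rearrangement estimates. Sufficiency is proved in Section~\ref{sec:4}. In Section~\ref{sec:5} we prove the lamination results, and in Section~\ref{sec:6} we use them to prove necessity. In Section~\ref{sec:7} we compare \eqref{eq:div} with moment and exponential conditions, and we extend the sufficiency theorem to weaker Poincar\'e inequalities and to products with Muckenhoupt weights.

\section{Sobolev Spaces and Differentials}\label{sec:2}

In what follows $(X,\ud)$ is a complete separable metric space with more than one point, and $\mm$ is a Borel measure which is finite and positive on balls. Balls are open, and sets and functions are Borel. We write $\chi_A$ for the characteristic function of $A$ and $f_A=\fint_Af\,\ud\mm$ for the mean value. For $f\in\Lip(X)$, the Lipschitz constant is $\Lip(f)$ and the slope is $|\nabla f|(x):=\limsup_{y\to x}|f(y)-f(x)|/\ud(x,y)$.

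\begin{defi}[$\PI_q$ space]
Let $q\geq1$. We call $(X,\ud,\mm)$ a $\PI_q$ space if there are $C,\Lambda\geq1$ such that $\mm(B(x,2r))\leq C\mm(B(x,r))$ and
\begin{equation}\label{eq:poinc}
\fint_{B(x,r)}|f-f_{B(x,r)}|\,\ud\mm\leq Cr\biggl(\fint_{B(x,\Lambda r)}|\nabla f|^q\,\ud\mm\biggr)^{1/q}
\end{equation}
for all $x\in X$, $r>0$ and $f\in\Lip(X)$.
\end{defi}

The following facts can be found in \cite{HKST}. In a $\PI_q$ space closed bounded sets are compact, and any two points $x,y$ are joined by a curve of length at most $C\ud(x,y)$ (quasiconvexity). A doubling measure $\nu$ on such a space has no atoms, is finite exactly when $X$ is compact, and satisfies the Lebesgue differentiation theorem. Its maximal operator $M_\nu f(x):=\sup_{r>0}\fint_{B(x,r)}|f|\,\ud\nu$ is of weak type $(1,1)$.

We denote by $W^{1,q}(X,\ud,\mm)$ the Sobolev space of \cite{Sha}, with functions identified when they agree $\mm$-a.e., and by $|\nabla f|_{q,\mm}$ the minimal $q$-weak upper gradient. We set $|\nabla f|_w:=|\nabla f|_{1,\mm}$. The space $W^{1,q}(X,\ud,\mm)$ is complete. The minimal gradient is subadditive, satisfies the Leibniz inequality for products with bounded Lipschitz functions, lies $\mm$-a.e.\ below every upper gradient in $L^q(\mm)$, and vanishes $\mm$-a.e.\ on $\{f=0\}$. We refer to the last property as locality. For the next statement see \cite[Proposition~2.10]{APS} and its proof.

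\begin{prop}[Lipschitz truncation]\label{prop:trunc}
Let $(X,\ud,\mm)$ be a $\PI_q$ space. There is $C>0$ with the following property. If $u\in W^{1,q}(X,\ud,\mm)$, $g:=|u|+|\nabla u|_{q,\mm}$ and $\lambda>0$, then there is $u_\lambda\in\Lip(X)$ with
\[
|u_\lambda|\leq\lambda,\qquad \Lip(u_\lambda)\leq C\lambda,\qquad u_\lambda=u\quad\text{$\mm$-a.e.\ on }\{M_\mm(g^q)\leq\lambda^q\}.
\]
Moreover, the Lipschitz functions in $W^{1,q}(X,\ud,\mm)$ are dense, and they satisfy $|\nabla f|_{q,\mm}\leq|\nabla f|\leq C|\nabla f|_{q,\mm}$ $\mm$-a.e.
\end{prop}

We will use Cheeger's differentiation theorem \cite{Che} only in the proof of necessity, in the following form.

\begin{teo}[Differential]\label{teo:Cheeger}
Let $(X,\ud,\mm)$ be a compact $\PI_1$ space. There are $N\in\mathbb N$, $C>0$ and a linear map $D:W^{1,1}(X,\ud,\mm)\to L^1(\mm;\R^N)$ such that:
\begin{itemize}
\item[(i)] $C^{-1}|\nabla f|_w\leq|Df|\leq C|\nabla f|_w$ $\mm$-a.e.;
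\item[(ii)] $D(fg)=fDg+gDf$ and $D(F\circ f)=F'(f)Df$ for $f,g\in\Lip(X)$ and $F\in C^1(\R)$;
\item[(iii)] $\mm$-almost all of $X$ is covered by countably many sets $U$, called charts, each carrying functions $v_1,\dots,v_{n_U}\in\Lip(X)$, $n_U\geq1$, such that $Dv_1,\dots,Dv_{n_U}$ are linearly independent $\mm$-a.e.\ in $U$ and, for each $f\in\Lip(X)$, $Df$ belongs to their span $\mm$-a.e.\ in $U$.
\end{itemize}
\end{teo}

To pass from the usual formulation \cite[Theorem~2.13]{APS} to this one, multiply the differential of a Lipschitz function by the square root of the matrix of the pointwise Hilbertian norm, and extend to $W^{1,1}(X,\ud,\mm)$ by density; see also \cite{FHK}.

\section{Weighted Spaces and Rearrangements}\label{sec:3}

\begin{defi}[The spaces $W^{1,p}_\rho$ and $H^{1,p}_\rho$]
Let $1<p<\infty$. A $p$-weight is a function $\rho:X\to[0,\infty]$ with $\rho\in L^1_{\rm loc}(\mm)$ and $\rho^{-1/(p-1)}\in L^1(\mm)$. The space $W^{1,p}_\rho$ consists of those $f\in W^{1,1}(X,\ud,\mm)$ for which
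\[
\|f\|_\rho^p:=\int_X(|f|^p+|\nabla f|_w^p)\rho\,\ud\mm<\infty ,
\]
and $H^{1,p}_\rho$ is the closure of $\Lip(X)\cap W^{1,p}_\rho$ in $W^{1,p}_\rho$.
\end{defi}

By \cite[Theorem~3.6]{APS}, for every $p$-weight on a $\PI_1$ space we have
\begin{equation}\label{eq:APS}
W^{1,p}(X,\ud,\rho\mm)=H^{1,p}_\rho .
\end{equation}

With a view to Section~\ref{sec:7}, we formulate the divergence condition for a general nonatomic doubling measure $\nu$ on $X$ and an auxiliary exponent $q$. The main case is $\nu=\mm$, $q=1$. Fix a ball $B$; if $X$ is compact we may take $B=X$. For a nonnegative $f\in L^1(B,\nu)$, let $f^*$ be its decreasing rearrangement with respect to the restriction of $\nu$ to $B$, and set
\[
I_f(t):=\int_0^tf^*(s)\,\ud s=\sup\Bigl\{\int_Ef\,\ud\nu:\ E\subset B,\ \nu(E)\leq t\Bigr\},\qquad 0\leq t\leq\nu(B).
\]
This function is continuous, concave and nondecreasing, and $I_f(0)=0$. We refer to \cite[Chapter~2]{BeS} for the basic properties of rearrangements.

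\begin{defi}[Divergence condition]\label{def:div}
Let $1\leq q<p$ and suppose that $\rho$ and $\sigma:=\rho^{-q/(p-q)}$ belong to $L^1(B,\nu)$. Put
\[
R:=I_\rho,\qquad S:=I_\sigma,\qquad \Theta(t):=R(t)^{1/p}\,S(t)^{1/q-1/p}\,t^{1-1/q}.
\]
We write $\rho\in \mathcal D_{p,q}(B,\nu)$ if $\int_0^{\nu(B)}\ud t/\Theta(t)=\infty$, and we abbreviate $\mathcal D_{p,1}(B,\mm)$ to $\mathcal D_p(B)$.
\end{defi}

For $q=1$ we have $\Theta=R^{1/p}S^{1/p'}$, so that $\rho\in\mathcal D_p(X)$ is condition \eqref{eq:div}. The two estimates below are forms of the classical inequalities of Riesz--Wiener and of Hardy.

\begin{lem}\label{lem:rearr}
{\rm(i)} There is $C_0$, depending only on $\nu$, such that
\[
\nu\bigl(\{M_\nu f>C_0I_f(t)/t\}\bigr)\leq t,\qquad 0<t<\nu(B),
\]
for every nonnegative $f\in L^1(\nu)$ vanishing outside $B$.

{\rm(ii)} If $\omega\in L^1(B,\nu)$ is positive, $r>1$ and $f\in L^r(B,\omega\nu)$ is nonnegative, then
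\[
\int_0^{\nu(B)}\Bigl(\frac{I_{f\omega}(t)}{I_\omega(t)}\Bigr)^rI_\omega'(t)\,\ud t\leq\Bigl(\frac r{r-1}\Bigr)^r\int_Bf^r\omega\,\ud\nu .
\]
\end{lem}

\begin{proof}
We have $M_\nu f\leq f^*(t)+M_\nu\bigl((f-f^*(t))^+\bigr)$. Here $f^*(t)\leq I_f(t)/t$, and the integral of $(f-f^*(t))^+$ is at most $I_f(t)$. Thus (i) follows from the weak type estimate.

For (ii), let $\widehat f$ be the decreasing rearrangement of $f$ with respect to $\omega\nu$. A set $E\subset B$ with $\nu(E)\leq t$ has $\omega\nu$-measure at most $I_\omega(t)$, so $I_{f\omega}(t)\leq\int_0^{I_\omega(t)}\widehat f$. Substitute $s=I_\omega(t)$ and apply Hardy's inequality to $\widehat f$.
\end{proof}

\section{Identification under the Divergence Condition}\label{sec:4}

This section contains the proof of our first main result.

\begin{teo}[Sufficiency of the divergence condition]\label{thm:suff}
Let $(X,\ud,\mm)$ be a $\PI_1$ space, let $p>1$ and let $\rho$ be a $p$-weight. Suppose that $X$ is covered by balls $B$ such that $\rho\in\mathcal D_p(B)$. Then
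\[
W^{1,p}(X,\ud,\rho\mm)=H^{1,p}_\rho=W^{1,p}_\rho .
\]
\end{teo}

The main error made by truncating at level $\lambda$ is $\lambda$ times the characteristic function of a level set of a maximal function. These errors need not be small in the weighted norm, but suitable averages of them are.

\begin{prop}[Averaging over the levels]\label{prop:average}
Let $\rho\in\mathcal D_{p,q}(B,\nu)$, let $g\in L^p(B,\rho\nu)$ be nonnegative and extended by zero outside $B$, and set $E_\lambda:=B\cap\{M_\nu(g^q)>\lambda^q\}$. Then, for every $\lambda_0>0$, the closed convex hull of $\{\lambda\chi_{E_\lambda}:\lambda\geq\lambda_0\}$ in $L^p(B,\rho\nu)$ contains $0$.
\end{prop}

\begin{proof}
Note that $g^q\in L^1(\nu)$ by H\"older's inequality. If the claim is false, the Hahn--Banach theorem gives $k\in L^{p'}(B,\rho\nu)$ such that
\[
\lambda\int_{E_\lambda}k\rho\,\ud\nu\geq1\qquad\text{for all }\lambda\geq\lambda_0 .
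\]
Replacing $k$ by $|k|$, we may assume $k\geq0$. Set $G:=I_{g^q}$ and $H:=I_{k\rho}$. For $\lambda=\lambda_0+(C_0G(t)/t)^{1/q}$, Lemma~\ref{lem:rearr}(i) gives $\nu(E_\lambda)\leq t$, hence $\lambda H(t)\geq1$. Since $H(t)\to0$ as $t\downarrow0$, there are $C$ and $t_0\in(0,\nu(B))$ such that
\begin{equation}\label{eq:GH}
t^{1/q}\leq C\,G(t)^{1/q}H(t)\qquad\text{for }0<t<t_0 .
\end{equation}

By concavity, the functions $a(t):=tR'(t)/R(t)$ and $b(t):=tS'(t)/S(t)$ take values in $[0,1]$. As $a^{1/p'}b^{1/p}\geq\min\{a,b\}$, we have
\begin{equation}\label{eq:split}
\frac1\Theta\leq\frac{a^{1/p'}b^{1/p}}{\Theta}+\frac{(1-a)+(1-b)}{\Theta}.
\end{equation}
We show that both terms on the right are integrable on $(0,t_0)$, which contradicts $\rho\in\mathcal D_{p,q}(B,\nu)$.

For the first term, \eqref{eq:GH} yields
\[
\frac{a^{1/p'}b^{1/p}}{\Theta}=\frac{t^{1/q}(R')^{1/p'}(S')^{1/p}}{R\,S^{1/q}}
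\leq C\Bigl[\Bigl(\frac GS\Bigr)^{p/q}S'\Bigr]^{1/p}\Bigl[\Bigl(\frac HR\Bigr)^{p'}R'\Bigr]^{1/p'} .
\]
The first bracket is integrable by Lemma~\ref{lem:rearr}(ii) with $\omega=\sigma$, $r=p/q$ and $f=g^q/\sigma$, because $f^r\sigma=g^p\rho$. The second is integrable by the same lemma with $\omega=\rho$, $r=p'$ and $f=k$. By H\"older's inequality the product is integrable.

For the second term, the function $t/\Theta=(t/R)^{1/p}(t/S)^{1/q-1/p}$ is nonnegative and nondecreasing. Hence its derivative
\[
\Bigl(\frac t\Theta\Bigr)'=\frac1\Theta\Bigl[\frac1p(1-a)+\Bigl(\frac1q-\frac1p\Bigr)(1-b)\Bigr]
\]
is integrable on $(0,t_0)$. Since $q<p$, it controls the last term in \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
By \eqref{eq:APS} it suffices to show that every $u\in W^{1,p}_\rho$ belongs to $H^{1,p}_\rho$. Fix $x_0\in X$. The products of $u$ with the cut-off functions $(1-\dist(\cdot,B(x_0,n)))^+$ converge to $u$ in $W^{1,p}_\rho$, so we may assume that $u$ has compact support. Using a finite Lipschitz partition of unity, we may further assume that this support lies in a ball $B$ with $\rho\in\mathcal D_p(B)$. Let $\zeta:X\to[0,1]$ be Lipschitz, equal to $1$ on the support of $u$ and to $0$ outside $B$.

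Put $g:=|u|+|\nabla u|_w$ and $E_\lambda:=B\cap\{M_\mm g>\lambda\}$, and let $u_\lambda$ be given by Proposition~\ref{prop:trunc}. Then $\zeta u_\lambda\in\Lip(X)\cap W^{1,p}_\rho$, and $\zeta u_\lambda=u$ $\mm$-a.e.\ outside $E_\lambda$. By locality,
\[
|u-\zeta u_\lambda|+|\nabla(u-\zeta u_\lambda)|_w\leq(g+C\lambda)\chi_{E_\lambda}\qquad\text{$\mm$-a.e.,}
\]
with $C$ independent of $\lambda$. For a finite convex combination with coefficients $c_i$ and levels $\lambda_i\geq\lambda_0$ we deduce
\[
\Bigl\|u-\sum_ic_i\zeta u_{\lambda_i}\Bigr\|_\rho\leq\|g\chi_{E_{\lambda_0}}\|_{L^p(\rho\mm)}+C\Bigl\|\sum_ic_i\lambda_i\chi_{E_{\lambda_i}}\Bigr\|_{L^p(\rho\mm)} .
\]
The first term tends to $0$ as $\lambda_0\to\infty$. For each $\lambda_0$, the second can be made arbitrarily small by Proposition~\ref{prop:average}.
\end{proof}

\section{Lamination of Gradients and Fluxes}\label{sec:5}

In this section and the next, $(X,\ud,\mm)$ is a compact $\PI_1$ space and $\mm$ is not concentrated on a countable union of rectifiable curves. We fix $p>1$ and a $p$-weight $\rho$, and we use the notation of Definition~\ref{def:div} with $B=X$, $\nu=\mm$, $q=1$. A \emph{rearrangement} of a function on $X$ is a function on $X$ with the same distribution under $\mm$. Integrals with no measure indicated are taken with respect to $\mm$.

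\subsection{Choice of a direction}
Let $\Gamma$ be a countable union of rectifiable curves with the largest possible measure. Then $X\setminus\Gamma$ has positive measure and meets each rectifiable curve in an $\mm$-negligible set. Fix a chart $U$ with $\mm(U\setminus\Gamma)>0$, and let $v:=v_1$ be its first coordinate function.

\begin{lem}\label{lem:field}
There are $b\in L^2(\mm;\R^N)$, $k\in L^2(\mm)$, $C>0$ and a set $Y\subset U\setminus\Gamma$ of positive measure such that $|b|\leq C$ and $C^{-1}\leq b\cdot Dv\leq C$ on $Y$, and
\begin{equation}\label{eq:parts}
\int_Xb\cdot D\phi=\int_Xk\phi\qquad\text{for all }\phi\in\Lip(X).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal H$ be the closure of $\{(\phi,D\phi):\phi\in\Lip(X)\}$ in $L^2(\mm)\times L^2(\mm;\R^N)$. Since $\mm$ is finite and $W^{1,1}(X,\ud,\mm)$ is complete, each element of $\mathcal H$ has the form $(\psi,D\psi)$ with $\psi\in W^{1,1}(X,\ud,\mm)$. So the first projection $P:\mathcal H\to L^2(\mm)$ is injective, and its adjoint has dense range. Choose $(\psi,b)=P^*k_0$ so close to $(v,Dv)$ that $\int_{U\setminus\Gamma}b\cdot Dv>0$. Then \eqref{eq:parts} holds with $k=k_0-\psi$. For large $C$, the subset $Y$ of $U\setminus\Gamma$ defined by the stated bounds has positive measure.
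\end{proof}

For $\phi\in W^{1,1}(X,\ud,\mm)$ we define on $Y$ the directional derivative
\[
\partial\phi:=\frac{b\cdot D\phi}{b\cdot Dv},\qquad\text{so that}\qquad\partial v=1,\quad|\partial\phi|\leq C|\nabla\phi|_w .
\]
Functions on $Y$ are extended by zero to $X$. By a \emph{fragment} we mean a compact set $K\subset Y$ such that $\mm(K)=0$, $v|_K$ is bi-Lipschitz and $\Leb1(v(K))>0$.

\begin{lem}\label{lem:frag}
Every $A\subset Y$ with $\mm(A)>0$ contains a fragment. In particular, the image of $\chi_Y\mm$ under $v$ is absolutely continuous with respect to $\Leb1$.
\end{lem}

\begin{proof}
There is a rectifiable curve $\gamma$, parametrized by arc length, for which $T:=\{t:\gamma(t)\in A,\ (v\circ\gamma)'(t)\text{ exists and is not }0\}$ has positive measure. Otherwise $\Lip(v)\chi_{X\setminus A}$ would be an upper gradient of $v$, and $Dv$ would vanish $\mm$-a.e.\ on $A$. For some $n$, the set of $t\in T$ such that
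\[
|v(\gamma(t'))-v(\gamma(t))|\geq|t'-t|/n\qquad\text{whenever }|t'-t|<1/n
\]
has positive measure. Let $T'$ be a compact subset of it with positive measure and diameter less than $1/n$. Then $v$ is bi-Lipschitz on $K:=\gamma(T')$ and $\Leb1(v(K))>0$. Finally $\mm(K)=0$, because $K$ lies on a rectifiable curve and does not meet $\Gamma$.
\end{proof}

\subsection{Narrow seminorms}
We borrow the following term from the theory of narrow operators, where criteria similar to Lemma~\ref{lem:criterion} are familiar; see \cite{PR}.

\begin{defi}[Narrow seminorm]
A seminorm $\cN$ on $L^\infty(Y,\mm)$ is narrow if for all $\Omega\subset Y$, $\tau\in[0,1]$ and $\eta>0$ there is $E\subset\Omega$ with
\[
\mm(E)=\tau\mm(\Omega),\qquad\cN(\chi_E-\tau\chi_\Omega)<\eta .
\]
\end{defi}

\begin{oss}\label{oss:simple}{\rm
Let $\cN$ be narrow and $\mm(\Omega)>0$. Given $\tau_1,\dots,\tau_n>0$ with sum at most $1$, we can split off one set at a time and obtain disjoint $E_i\subset\Omega$ with $\mm(E_i)=\tau_i\mm(\Omega)$ and $\cN(\chi_{E_i}-\tau_i\chi_\Omega)$ arbitrarily small. Consequently, a simple function $f\geq0$ on $X$ with $\mm(\{f>0\})\leq\mm(\Omega)$ has rearrangements $\widetilde f$, vanishing outside $\Omega$, for which $\cN(\widetilde f-\widetilde f_\Omega\,\chi_\Omega)$ is arbitrarily small.}
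\end{oss}

Let $\|f\|_*$ be the supremum of $\|f\|_{L^p(\trho\mm)}$ over all rearrangements $\trho$ of $\rho$. We are interested in the seminorms
\begin{align*}
\cN_1(\xi)&:=\Bigl|\int_Y\xi\Bigr|+\inf\bigl\{\|w\|_*+\|Dw-\xi Dv\|_*:\ w\in\Lip(X)\bigr\},\\
\cN_2(\xi)&:=\sup\Bigl\{\int_Y\xi\,\partial\phi:\ \phi\in\Lip(X),\ \|\phi\|_{\trho}\leq1\text{ for some rearrangement $\trho$ of $\rho$}\Bigr\}.
\end{align*}
If $\cN_1(\xi)$ is small, then $\xi Dv$ is almost the differential of a small function. If $\cN_2(\xi)$ is small, then the flux $\xi\partial$ is almost divergence free. Both statements are uniform in the rearrangement, which will allow us to choose the weight at the very end.

\begin{teo}[Lamination]\label{teo:lam}
The seminorms $\cN_1$ and $\cN_2$ are narrow.
\end{teo}

The proof occupies the rest of this section. We first show that it is enough to find a single cheap perturbation inside each set of positive measure.

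\begin{lem}\label{lem:criterion}
A seminorm $\cN$ on $L^\infty(Y,\mm)$ is narrow if it has the following properties:
\begin{itemize}
\item[(a)] $|\int_Y\xi|\leq C\cN(\xi)$ for all $\xi$, and $\cN(\xi_n)\to0$ whenever $(\xi_n)$ is uniformly bounded and tends to $0$ in $L^1(\mm)$;
\item[(b)] for all $A\subset Y$ with $\mm(A)>0$ and all $\eta>0$, there is $\xi\in L^\infty(Y,\mm)$, vanishing outside $A$, with $\|\xi\|_\infty\,\cN(\xi)<\eta\int_Y\xi^2$.
\end{itemize}
\end{lem}

\begin{proof}
We use Stegall's variational principle \cite{Ste}: a lower semicontinuous function which is bounded below on a nonempty closed bounded convex subset of a Hilbert space attains its minimum after adding a suitable linear functional of arbitrarily small norm. By (a), the function
\[
\mathcal J_n(\theta):=\int_\Omega\theta(1-\theta)+n\,\cN(\theta-\tau\chi_\Omega)
\]
is continuous on $\mathcal K:=\{\theta\in L^2(\mm):0\leq\theta\leq\chi_\Omega\}$. Hence there is a linear functional $\ell_n$, with $|\ell_n|\leq1$ on $\mathcal K$, such that $\mathcal J_n+\ell_n$ has a minimum point $\theta_n\in\mathcal K$.

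Suppose that $A:=\{\delta<\theta_n<1-\delta\}$ has positive measure for some $\delta>0$. Take $\xi$ as in (b) with $\eta=\delta/n$, normalized so that $\|\xi\|_\infty=\delta$. Then $\theta_n\pm\xi\in\mathcal K$. The mean of the values of $\mathcal J_n+\ell_n$ at these two points is at most
\[
(\mathcal J_n+\ell_n)(\theta_n)-\int_Y\xi^2+n\,\cN(\xi)<(\mathcal J_n+\ell_n)(\theta_n),
\]
which is impossible. So $\theta_n=\chi_{E_n}$ for some $E_n\subset\Omega$, and comparison with $\tau\chi_\Omega$ gives $n\,\cN(\chi_{E_n}-\tau\chi_\Omega)\leq\mm(\Omega)+2$. By (a), $\mm(E_n)\to\tau\mm(\Omega)$. Since $\mm$ has no atoms, we can make the measure of $E_n$ exact by adding or removing a subset of $\Omega$ whose measure tends to $0$. By (a) again, the seminorm still tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lam} for $\cN_1$]
For every $\delta>0$ we have
\[
\|f\|_*^p\leq\delta^p\|\rho\|_{L^1(\mm)}+\|f\|_\infty^p\,R\bigl(\mm(\{|f|>\delta\})\bigr).
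\]
Thus $\|f_n\|_*\to0$ if $(f_n)$ is uniformly bounded and tends to $0$ in $L^1(\mm)$. Taking $w=0$ in the definition of $\cN_1$, we obtain (a).

For (b), let $\xi_n:=\chi_A\cos(nv)$. Lemma~\ref{lem:frag} and the Riemann--Lebesgue lemma give $\int\xi_n\to0$ and $\int\xi_n^2\to\mm(A)/2$. If $\zeta:X\to[0,1]$ is Lipschitz, then $w_n:=\zeta\sin(nv)/n$ satisfies
\[
Dw_n-\xi_nDv=(\zeta-\chi_A)\cos(nv)Dv+n^{-1}\sin(nv)D\zeta .
\]
Hence $\limsup_n\cN_1(\xi_n)\leq C\|\zeta-\chi_A\|_*$. Letting $\zeta\to\chi_A$ in $L^1(\mm)$, we get $\cN_1(\xi_n)\to0$, and (b) follows.
\end{proof}

\subsection{Lamination of fluxes}
We reach $\cN_2$ through the auxiliary seminorm
\[
\cN_0(\xi):=\sup\Bigl\{\int_Y\xi\,\partial\phi:\ \Lip(\phi)\leq1\Bigr\}.
\]
It satisfies (a), because $\partial v=1$ and $\cN_0(\xi)\leq C\|\xi\|_{L^1(\mm)}$. The proof of (b) depends on the dimension of the chart. If $n_U\geq2$, we let $\xi$ oscillate in a transversal direction. If $n_U=1$, as in the spaces of \cite{Laa}, there is no such direction, and we send a flux around a small loop instead.

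\begin{prop}\label{prop:dim2}
If $n_U\geq2$, then $\cN_0$ satisfies {\rm(b)}.
\end{prop}

\begin{proof}
Fix $A\subset Y$ with $\mm(A)>0$. For $\mm$-a.e.\ $x\in A$ we have
\[
0<|Dv_2(x)-aDv(x)|\leq C|\nabla(v_2-av)|(x)\qquad\text{for all }a\in\R;
\]
the second inequality holds first for rational $a$, and then for all $a$ by continuity. Choose such an $x$ which is a Lebesgue point of $\chi_A$, $|b|$, $|b|\chi_A$, $k$, $b\cdot Dv$ and $b\cdot Dv_2$. Put $w:=v_2-\partial v_2(x)\,v$ and $B_r:=B(x,r)$. Then $|\nabla w|(x)>0$, while $b\cdot Dw$ vanishes at $x$. Therefore, as $r\downarrow0$,
\begin{equation}\label{eq:Leb}
\fint_{B_r}\bigl(|b\cdot Dw|+(1+|b|)\chi_{X\setminus A}+r|k|\bigr)\to0,\qquad\fint_{B_r}|b|=O(1).
\end{equation}
The constants $c,c_1,c_2,C$ below may depend on $x$, but not on $r$, $L$ or $\eps$.

\smallskip
\textbf{Step 1.} \textit{We construct many well separated functions.}
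\smallskip

There are points $y\to x$ at which $|w(y)-w(x)|/\ud(x,y)$ is bounded away from zero. Let $r=2\ud(x,y)$. As $w$ is Lipschitz, for any $a\in\R$ the function $|w-a|$ is at least a fixed multiple of $r$ on a ball of radius comparable to $r$ centered at $x$ or at $y$. By doubling, there is $c>0$ such that
\[
\inf_{a\in\R}\fint_{B_r}|w-a|\geq cr
\]
along a sequence of radii $r\downarrow0$, to which we now restrict. For $s\geq2/c$, the function $w-(r/s)\sin(sw/r)$ differs from $w$ by at most $cr/2$, and its slope is at most $\Lip(w)(1-\cos(sw/r))$. Applying \eqref{eq:poinc} to it, we find
\begin{equation}\label{eq:cos}
\fint_{B_{\Lambda r}}\bigl(1-\cos(sw/r)\bigr)\geq c_1>0\qquad\text{for all }s\geq2/c .
\end{equation}
Let $B':=B_{2\Lambda r}$, and let $\zeta:X\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B_{\Lambda r}$ and to $0$ outside $B'$. For $j=1,\dots,L$ consider the complex valued functions
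\[
e_j:=\exp\Bigl(\frac{2\mathrm ijw}{cr}\Bigr),\qquad\xi_j:=\chi_A\,(b\cdot Dv)\,\zeta e_j .
\]
By \eqref{eq:Leb} and \eqref{eq:cos}, for small $r$ we have
\begin{equation}\label{eq:sep}
\|\xi_j\|_\infty\leq C,\qquad\int_Y|\xi_j-\xi_l|^2\geq c_2\mm(B')\quad\text{if }j\neq l .
\end{equation}

\smallskip
\textbf{Step 2.} \textit{Two of these functions are close with respect to $\cN_0$.}
\smallskip

Let $\Lip(\phi)\leq1$ and, without loss of generality, $\phi(x)=0$. Then $|\phi|\leq2\Lambda r$ on $B'$. Applying \eqref{eq:parts} to $\zeta e_j\phi$ gives
\[
\int_Y\xi_j\partial\phi=-\int_{B'}\phi e_j\,b\cdot D\zeta-\frac{2\mathrm ij}{cr}\int_{B'}\phi\zeta e_j\,b\cdot Dw+\int_{B'}k\zeta e_j\phi-\int_{B'\setminus A}\zeta e_j\,b\cdot D\phi .
\]
For fixed $L$, the last three terms are $o(\mm(B'))$ as $r\downarrow0$, uniformly in $\phi$, by \eqref{eq:Leb}. The first term is $\int_{B'}\phi f_j$, where $f_j:=-e_j\,b\cdot D\zeta$ satisfies $\int_{B'}|f_j|\leq C\mm(B')/r$.

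Fix $\eps>0$. By doubling, $B'$ can be partitioned into sets $Z_1,\dots,Z_n$ (possibly empty) of diameter at most $\eps r$, with $n$ independent of $r$. The $L$ vectors
\[
\Bigl(\frac r{\mm(B')}\int_{Z_i}f_j\Bigr)_{i=1}^n\in\mathbb C^n
\]
have $\ell^1$ norm at most $C$. If $L$ is large enough in terms of $n$ and $\eps$, two of them, with indices $j\neq l$, are at $\ell^1$ distance less than $\eps$. Since $\phi$ oscillates by at most $\eps r$ on each $Z_i$, we get $|\int_{B'}\phi(f_j-f_l)|\leq C\eps\mm(B')$. For small $r$ it follows that
\[
\Bigl|\int_Y(\xi_j-\xi_l)\partial\phi\Bigr|\leq C\eps\mm(B')\qquad\text{whenever }\Lip(\phi)\leq1 .
\]
By \eqref{eq:sep}, the real or the imaginary part $\xi$ of $\xi_j-\xi_l$ satisfies $\int\xi^2\geq c_2\mm(B')/2$. Hence $\|\xi\|_\infty\cN_0(\xi)\leq C\eps\int\xi^2$, and $\eps$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:dim1}
If $n_U=1$, then $\cN_0$ satisfies {\rm(b)}.
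\end{prop}

\begin{proof}
In this case $D\phi=\partial\phi\,Dv$ on $Y$ for every $\phi\in\Lip(X)$, and so
\begin{equation}\label{eq:dim1}
|\nabla\phi|\leq C|\partial\phi|\qquad\text{$\mm$-a.e.\ in }Y .
\end{equation}
Fix $A\subset Y$ with $\mm(A)>0$. After removing a negligible set, we may assume that $A$ has density $1$ at each of its points.

\smallskip
\textbf{Step 1.} \textit{We find disjoint fragments which are arbitrarily close.}
\smallskip

Fragments are $\mm$-negligible, so by Lemma~\ref{lem:frag} a maximal disjoint family of fragments in $A$ is uncountable. It has an uncountable subfamily on whose members $v$ has a common bi-Lipschitz constant. To each member $K$ associate the pair $(K,\chi_{v(K)})$ in the product of the space of compact subsets of $X$, with the Hausdorff distance, and $L^1(\R)$. This product is separable, so one of the pairs is not isolated among them. We obtain members $K$ and $K_j$, $j\in\mathbb N$, with $K_j\cap K=\emptyset$, $K_j\to K$ and
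\[
\sum_j\Leb1\bigl(v(K)\setminus v(K_j)\bigr)<\Leb1(v(K)).
\]
The set $J:=v(K)\cap\bigcap_jv(K_j)$ then has positive measure. Adding a constant to $v$, we may assume that $0\in J$ is a density point of $J$. Let $\gamma:J\to K$ and $\gamma_j:J\to K_j$ be the inverses of $v$, which are uniformly Lipschitz, and put $x:=\gamma(0)\in A$.

Each function $h_j(t):=\dist(\gamma_j(t),K)$ is bounded away from zero, and $h_j\to0$ uniformly. If $y\in K$ is nearest to $\gamma_j(t)$, then $\ud(y,\gamma(t))\leq C|v(y)-t|\leq Ch_j(t)$. Hence
\begin{equation}\label{eq:close}
\ud(\gamma_j(t),\gamma(t))\leq Ch_j(t)\qquad\text{for }t\in J .
\end{equation}
From now on $\eps\in(0,1)$ is a small number, to be fixed in Step~3. Constants denoted by $C$, or implicit in $O(\cdot)$, depend on neither $\eps$ nor $j$.

\smallskip
\textbf{Step 2.} \textit{We select a scale at which $K$ and $K_j$ form a thin loop.}
\smallskip

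The continuous function
\[
\Psi_j(r):=\frac1r\int_{J\cap[-r,r]}\min\Bigl\{1,\frac{h_j(t)}{\eps r}\Bigr\}\,\ud t,\qquad r>0,
\]
tends to $2$ as $r\downarrow0$. For fixed $r$, it tends to $0$ as $j\to\infty$. So for large $j$ there is a smallest $r=r_j$ with $\Psi_j(r)=1/4$, and $r_j\to0$. Set
\[
f:=\min\Bigl\{1,\frac{\dist(\cdot,K)}{\eps r}\Bigr\},\qquad s:=\eps^2r .
\]
Since $\Psi_j(r/2)\geq1/4$ and $\min\{1,2h_j/(\eps r)\}\leq2f\circ\gamma_j$, we have
\begin{equation}\label{eq:far}
\int_{J\cap[-r/2,r/2]}f(\gamma_j(t))\,\ud t\geq\frac r{16}.
\end{equation}
Since $\Psi_j(r)=1/4$, the set $\{t\in J\cap[-r,r]:h_j(t)\geq\eps r\}$ has measure at most $r/4$. For large $j$ we also have $\Leb1([-r,r]\setminus J)<s/4$. Hence there are $t^-\in J\cap[-r,-r/2]$ and $t^+\in J\cap[r/2,r]$ with $h_j(t^\pm)<\eps r$. Moreover, there are points $t^-=t_0<t_1<\dots<t_l=t^+$ of $J$ with $t_{i+1}-t_i\leq2s$ and $l\leq Cr/s$.

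We form a closed chain of points as follows. Start with $\gamma_j(t_0),\dots,\gamma_j(t_l)$, cross over to $\gamma(t_l)$, continue with $\gamma(t_{l-1}),\dots,\gamma(t_0)$, and cross back to $\gamma_j(t_0)$. By \eqref{eq:close} and quasiconvexity, each crossing can be made along a curve of length at most $C\eps r$, in steps of length at most $s$. The resulting chain $y_0,y_1,\dots,y_L=y_0$ lies in $B(x,Cr)$, and it satisfies $\ud(y_i,y_{i+1})\leq Cs$ and $Ls\leq Cr$. Furthermore,
\begin{equation}\label{eq:circ}
\sum_{i=0}^{L-1}f(y_i)\bigl(v(y_{i+1})-v(y_i)\bigr)\geq\frac r{16}-C\eps r .
\end{equation}
Indeed, the steps in $K$ contribute nothing, and the crossings contribute $O(\eps r)$. The steps in $K_j$ contribute $\sum_if(\gamma_j(t_i))(t_{i+1}-t_i)$. This is at least the integral in \eqref{eq:far} minus $C\eps r$, because $f\geq0$ and $s\,\Lip(f)\leq\eps$.

\smallskip
\textbf{Step 3.} \textit{We send a unit flux around the loop.}
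\smallskip

Let $B_i:=B(y_i,s)$. By doubling, \eqref{eq:poinc} and \eqref{eq:dim1}, there are balls $B_i':=B(y_i,Cs)$ such that, for all $\phi\in\Lip(X)$,
\[
|\phi_{B_{i+1}}-\phi_{B_i}|\leq Cs\fint_{B_i'}|\nabla\phi|\leq\frac{Cs}{\mm(B_i')}\int_{A\cap B_i'}|\partial\phi|+C\delta s\,\Lip(\phi),
\]
where $\delta:=\max_i\mm(B_i'\setminus A)/\mm(B_i')$. All the $B_i'$ lie in a ball $B':=B(x,Cr)$, and $\mm(B')\leq C_\eps\mm(B_i')$ by doubling. Since $A$ has density $1$ at $x$, for fixed $\eps$ we have $\delta\to0$ as $j\to\infty$.

By the Hahn--Banach theorem, a linear functional dominated by the sum of two seminorms is the sum of two linear functionals, each dominated by one of them. Using also the duality between $L^1$ and $L^\infty$, we find functions $\xi_i$, vanishing outside $A\cap B_i'$, such that $|\xi_i|\leq Cs/\mm(B_i')$ and
\begin{equation}\label{eq:link}
\Bigl|\phi_{B_{i+1}}-\phi_{B_i}-\int_Y\xi_i\,\partial\phi\Bigr|\leq C\delta s\,\Lip(\phi)\qquad\text{for all }\phi\in\Lip(X).
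\end{equation}
Put $\xi:=\sum_{i=0}^{L-1}\xi_i$. The chain is closed, so the mean values cancel when we sum over $i$. Thus
\begin{equation}\label{eq:upper}
\cN_0(\xi)\leq C\delta r,\qquad\|\xi\|_\infty\leq\frac{C_\eps r}{\mm(B')}.
\end{equation}

It remains to see that $\xi$ is not too small. We have $\int|\xi_i|\leq Cs$, and $f$ oscillates by at most $C\eps$ on $B_i'$. Using \eqref{eq:link} with $\phi=v$, we obtain
\[
\int_Yf\xi=\sum_if(y_i)\bigl(v_{B_{i+1}}-v_{B_i}\bigr)+O\bigl((\eps+\delta)r\bigr).
\]
Now $v_{B_i}-v(y_i)=O(s)$ and $f(y_{i+1})-f(y_i)=O(\eps)$. Summation by parts around the chain shows that the last sum differs from the sum in \eqref{eq:circ} by $O(L\eps s)=O(\eps r)$. Hence $\int f\xi\geq r/16-C(\eps+\delta)r$. We can therefore fix $\eps$ so small that $\int|\xi|\geq r/32$ for all large $j$. The Cauchy--Schwarz inequality gives $\int\xi^2\geq(r/32)^2/\mm(B')$. Together with \eqref{eq:upper}, this yields $\|\xi\|_\infty\cN_0(\xi)\leq C_\eps\delta\int\xi^2$, and $\delta\to0$ as $j\to\infty$.
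\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lam} for $\cN_2$]
By Lemma~\ref{lem:criterion} and the last two propositions, $\cN_0$ is narrow. Since $S(t)\to0$ as $t\downarrow0$, it suffices to prove that
\begin{equation}\label{eq:N2}
\cN_2(\xi)\leq CS(t)^{1/p'}\bigl(t^{-1}\cN_0(\xi)+\|\xi\|_\infty\bigr)\qquad\text{for }0<t<\mm(X).
\end{equation}
Let $\phi\in\Lip(X)$ satisfy $\|\phi\|_{\trho}\leq1$ for a rearrangement $\trho$ of $\rho$, and put $g:=|\phi|+|\nabla\phi|_w$. By H\"older's inequality, $I_g(t)\leq2S(t)^{1/p'}$. Let $\phi_\lambda$ be the truncation at level $\lambda:=2C_0S(t)^{1/p'}/t$. By Lemma~\ref{lem:rearr}(i), $\phi_\lambda=\phi$ outside a set of measure at most $t$, and hence
\[
\int_X|\nabla(\phi-\phi_\lambda)|_w\leq I_g(t)+C\lambda t\leq CS(t)^{1/p'} .
\]
Writing $\partial\phi=\partial\phi_\lambda+\partial(\phi-\phi_\lambda)$ and using $\Lip(\phi_\lambda)\leq C\lambda$, we obtain \eqref{eq:N2}.
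\end{proof}

\section{Necessity of the Divergence Condition}\label{sec:6}

We can now prove our second main result.

\begin{teo}[Characterization]\label{thm:nec}
Let $(X,\ud,\mm)$ be a compact $\PI_1$ space such that $\mm$ is not concentrated on a countable union of rectifiable curves. Let $p>1$ and let $\rho$ be a $p$-weight. The following are equivalent:
\begin{itemize}
\item[(i)] $\rho\in\mathcal D_p(X)$, that is, \eqref{eq:div} holds;
\item[(ii)] $H^{1,p}_{\trho}=W^{1,p}_{\trho}$ for every rearrangement $\trho$ of $\rho$;
\item[(iii)] $W^{1,p}(X,\ud,\trho\mm)=W^{1,p}_{\trho}$ for every rearrangement $\trho$ of $\rho$.
\end{itemize}
If {\rm(i)} fails, a rearrangement with $H^{1,p}_{\trho}\neq W^{1,p}_{\trho}$ can be chosen equal to $\rho$ outside a set of arbitrarily small measure.
\end{teo}

\begin{proof}
Statements (ii) and (iii) are equivalent by \eqref{eq:APS}. They follow from (i) by Theorem~\ref{thm:suff}, since (i) depends only on the distribution of $\rho$. Assume that (i) fails. Fix any $t_0\in(0,\mm(Y))$ and put $t_j:=4^{-j}t_0$. Since $\Theta=R^{1/p}S^{1/p'}$ is increasing,
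\begin{equation}\label{eq:sum}
\sum_{j=0}^\infty\frac{t_j}{\Theta(t_j)}\leq\frac43\int_0^{t_0}\frac{\ud t}{\Theta(t)}<\infty .
\end{equation}

At stage $j$ of the construction, a gradient of size $\lambda_j$ and a flux of size $\mu_j$ will overlap on a set of measure $t_j$, with $\lambda_j\mu_jt_j=1$. In the limit the overlap disappears, while \eqref{eq:sum} keeps both energies finite.

\smallskip
\textbf{Step 1.} \textit{We choose the sizes $\lambda_j$ and $\mu_j$.}
\smallskip

Define $\alpha_0:=R(t_0)/t_0$, $\beta_0:=S(t_0)/t_0$ and
\[
\alpha_{j+1}:=\min\Bigl\{2\alpha_j,\frac{R(t_{j+1})}{t_{j+1}}\Bigr\},\qquad\beta_{j+1}:=\min\Bigl\{2\beta_j,\frac{S(t_{j+1})}{t_{j+1}}\Bigr\}.
\]
As $R(t)/t$ and $S(t)/t$ are nonincreasing, the ratios $\alpha_{j+1}/\alpha_j$ and $\beta_{j+1}/\beta_j$ lie in $[1,2]$. Set $e_j:=\alpha_j^{-1/p}\beta_j^{-1/p'}$ and $\kappa:=2^{-1/\max\{p,p'\}}<1$. If one of the two ratios equals $2$, then $e_{j+1}\leq\kappa e_j$. Otherwise $e_{j+1}=t_{j+1}/\Theta(t_{j+1})$. In both cases $e_{j+1}\leq\kappa e_j+t_{j+1}/\Theta(t_{j+1})$, so \eqref{eq:sum} gives $\sum_je_j<\infty$.

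Now let
\[
\lambda_j:=t_j^{-1/p}\alpha_j^{-1/p^2}\beta_j^{1/(p')^2},\qquad\mu_j:=t_j^{-1/p'}\alpha_j^{1/p^2}\beta_j^{-1/(p')^2}.
\]
A direct computation shows that
\begin{equation}\label{eq:balance}
\lambda_j\mu_jt_j=1,\qquad\lambda_j^p\,t_j\,\beta_j^{1-p}=\mu_j^{p'}\,t_j\,\alpha_j^{1-p'}=e_j .
\end{equation}
Moreover $\lambda_{j+1}/\lambda_j\geq4^{1/p}2^{-1/p^2}\geq2^{1/p}$, and similarly $\mu_{j+1}/\mu_j\geq2^{1/p'}$. The product of these two ratios is $4$, so
\begin{equation}\label{eq:ratios}
\lambda_{j+1}/\lambda_j\in[\kappa^{-1},4],\qquad\mu_{j+1}/\mu_j\in[\kappa^{-1},4].
\end{equation}

\smallskip
\textbf{Step 2.} \textit{We reserve some large and some small values of $\rho$ for each stage.}
\smallskip

Put $c:=(1-\kappa)/4$. Since $\mm$ is finite and nonatomic, Ryff's theorem \cite[Chapter~2, Section~7]{BeS} provides a measure preserving map $\pi:X\to[0,\mm(X)]$ with $\rho=\rho^*\circ\pi$ $\mm$-a.e. Then
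\[
\int_{\{\pi<s\}}\rho=R(s),\qquad\int_{\{\pi>\mm(X)-s\}}\sigma=S(s).
\]
By Step~1 and concavity,
\[
\frac c2\sum_{i\geq j}t_i\alpha_i\leq ct_j\alpha_j\leq cR(t_j)\leq R(ct_j).
\]
So the left hand side equals $R(s_j)$ for a decreasing sequence with $s_j\leq ct_j$. Let $P_j:=\{s_{j+1}\leq\pi<s_j\}$. Define $Q_j$ in the same way, with $S$, $\beta_j$ and $\mm(X)-\pi$ in place of $R$, $\alpha_j$ and $\pi$. All these sets are pairwise disjoint, their union has measure at most $2ct_0\leq t_0$, and
\[
\mm(P_j)\leq ct_j,\qquad\mm(Q_j)\leq ct_j,\qquad\int_{P_j}\rho=\frac c2t_j\alpha_j,\qquad\int_{Q_j}\sigma=\frac c2t_j\beta_j .
\]
Choose simple functions $\rho_j$ and $\sigma_j$ with
\begin{equation}\label{eq:simple}
0\leq\rho_j\leq\rho\chi_{P_j},\quad0\leq\sigma_j\leq\sigma\chi_{Q_j},\quad\int_X\rho_j=\frac c4t_j\alpha_j,\quad\int_X\sigma_j=\frac c4t_j\beta_j .
\end{equation}

\smallskip
\textbf{Step 3.} \textit{We concentrate the gradient and the flux alternately.}
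\smallskip

Fix $\Omega_0\subset Y$ with $\mm(\Omega_0)=t_0$. Let $\eta\in(0,1)$ and $\eta_j:=2^{-j-2}\eta$. In the rest of the proof, constants $C$ depend on neither $\eta$ nor $j$.

Suppose $\Omega_j$ has been defined, with $\mm(\Omega_j)=t_j$. By Theorem~\ref{teo:lam} we can choose first $\Omega_j'\subset\Omega_j$ and then $\Omega_{j+1}\subset\Omega_j'$ so that
\begin{align*}
\lambda_{j+1}\mm(\Omega_j')&=\lambda_j\mm(\Omega_j),&\cN_1\bigl(\lambda_{j+1}\chi_{\Omega_j'}-\lambda_j\chi_{\Omega_j}\bigr)&<\eta_j,\\
\mu_{j+1}\mm(\Omega_{j+1})&=\mu_j\mm(\Omega_j'),&\cN_2\bigl(\mu_{j+1}\chi_{\Omega_{j+1}}-\mu_j\chi_{\Omega_j'}\bigr)&<\eta_j .
\end{align*}
By \eqref{eq:balance}, $\mm(\Omega_{j+1})=t_{j+1}$, so the induction continues. The set $F_j:=\Omega_j\setminus\Omega_j'$ will carry only flux, and $V_j:=\Omega_j'\setminus\Omega_{j+1}$ will carry only gradient. By \eqref{eq:ratios}, both have measure between $ct_j$ and $t_j$. By Remark~\ref{oss:simple}, there are rearrangements $\tsigma_j$ of $\sigma_j$ and $\trho_j$ of $\rho_j$, vanishing outside $V_j$ and $F_j$ respectively, such that the functions
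\[
g_j:=\frac{\lambda_{j+1}\mm(V_j)}{\int_X\sigma_j}\,\tsigma_j,\qquad h_j:=\frac{\mu_j\mm(F_j)}{\int_X\rho_j}\,\trho_j
\]
satisfy $\cN_1(g_j-\lambda_{j+1}\chi_{V_j})<\eta_j$ and $\cN_2(h_j-\mu_j\chi_{F_j})<\eta_j$. Define
\[
G_j:=\sum_{i<j}g_i+\lambda_j\chi_{\Omega_j},\qquad H_j:=\sum_{i<j}h_i+\mu_j\chi_{\Omega_j}.
\]
The increments
\begin{align*}
G_{j+1}-G_j&=(g_j-\lambda_{j+1}\chi_{V_j})+(\lambda_{j+1}\chi_{\Omega_j'}-\lambda_j\chi_{\Omega_j}),\\
H_{j+1}-H_j&=(h_j-\mu_j\chi_{F_j})+(\mu_{j+1}\chi_{\Omega_{j+1}}-\mu_j\chi_{\Omega_j'})
\end{align*}
have zero integral and satisfy
\begin{equation}\label{eq:incr}
\cN_1(G_{j+1}-G_j)<2\eta_j,\qquad\cN_2(H_{j+1}-H_j)<2\eta_j .
\end{equation}
Since $\lambda_jt_j=1/\mu_j\to0$ and $\mu_jt_j=1/\lambda_j\to0$, we have $G_j\to G:=\sum_ig_i$ and $H_j\to H:=\sum_ih_i$ in $L^1(\mm)$. The limits vanish outside $\Omega_0$, and $GH=0$, $\int G=\lambda_0t_0$, $\int H=\mu_0t_0$. Therefore
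\begin{equation}\label{eq:minusone}
\int_Y(G-G_0)(H-H_0)=-\lambda_0\mu_0t_0=-1 .
\end{equation}

\smallskip
\textbf{Step 4.} \textit{We define the weight.}
\smallskip

On a set of finite nonatomic measure one can realize any distribution with the correct total mass. For each $j$ and each positive value $a$ of $\rho_j$, define $\trho$ on $\{\trho_j=a\}$ so that it has the distribution which $\rho$ has on $\{\rho_j=a\}$. In the same way, for each positive value $a$ of $\sigma_j$, let $\trho$ have on $\{\tsigma_j=a\}$ the distribution which $\rho$ has on $\{\sigma_j=a\}$. The sets on which $\trho$ has been defined are pairwise disjoint, and so are the sets from which the values were taken. All of them lie in $Z:=\Omega_0\cup\bigcup_j(P_j\cup Q_j)$. The complements in $Z$ of the two unions have equal measure, and we give $\trho$ on the first the distribution of $\rho$ on the second. Outside $Z$ we set $\trho:=\rho$.

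Thus $\trho$ is a rearrangement of $\rho$, and $\mm(\{\trho\neq\rho\})\leq2t_0$. Writing $\tsigma:=\trho^{\,-1/(p-1)}$, we have $\trho_j\leq\trho$ and $\tsigma_j\leq\tsigma$ $\mm$-a.e. Hence $\tsigma_j^{\,p}\,\trho\leq\tsigma_j$ and $\trho_j^{\,p'}\tsigma\leq\trho_j$. From \eqref{eq:balance}, \eqref{eq:ratios} and \eqref{eq:simple} we get
\begin{align*}
\int_Xg_j^p\,\trho&\leq(4\lambda_jt_j)^p\Bigl(\int_X\sigma_j\Bigr)^{1-p}\leq Ce_j,\\
\int_Xh_j^{p'}\,\tsigma&\leq(\mu_jt_j)^{p'}\Bigl(\int_X\rho_j\Bigr)^{1-p'}\leq Ce_j .
\end{align*}
The sets $V_j$ and $F_j$ are pairwise disjoint, $\sum_je_j<\infty$, and $G_0\leq\lambda_0$, $H_0\leq\mu_0$. Therefore
\begin{equation}\label{eq:energy}
\|G-G_0\|_{L^p(\trho\mm)}+\|H-H_0\|_{L^{p'}(\tsigma\mm)}\leq C .
\end{equation}

\smallskip
\textbf{Step 5.} \textit{We find a function in $W^{1,p}_{\trho}\setminus H^{1,p}_{\trho}$.}
\smallskip

By \eqref{eq:incr} there are $w_j\in\Lip(X)$ with
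\[
\sum_{j=0}^\infty\bigl(\|w_j\|_*+\|Dw_j-(G_{j+1}-G_j)Dv\|_*\bigr)\leq\eta .
\]
The space $L^p(\trho\mm)$ embeds continuously in $L^1(\mm)$, and $G_j\to G$ in $L^1(\mm)$. So the series $\sum_jw_j$ converges in $W^{1,1}(X,\ud,\mm)$ to a function $u$ with
\begin{equation}\label{eq:u}
Du=(G-G_0)Dv+z,\qquad\|u\|_{L^p(\trho\mm)}+\|z\|_{L^p(\trho\mm)}\leq\eta .
\end{equation}
By \eqref{eq:energy}, $u\in W^{1,p}_{\trho}$ and $\|u\|_{\trho}\leq C$. By \eqref{eq:energy} and H\"older's inequality, the linear functional
\[
\ell(\phi):=\int_Y(H-H_0)\,\partial\phi
\]
is continuous on $W^{1,p}_{\trho}$. If $\phi$ is Lipschitz, then $\partial\phi$ is bounded, so $\ell(\phi)=\sum_j\int_Y(H_{j+1}-H_j)\partial\phi$. Now \eqref{eq:incr} gives $|\ell(\phi)|\leq\eta\|\phi\|_{\trho}$, and by continuity this bound holds for all $\phi\in H^{1,p}_{\trho}$.

On the other hand, \eqref{eq:u} shows that $|\partial u-(G-G_0)|\leq C|z|$ on $Y$. Hence \eqref{eq:minusone} and \eqref{eq:energy} give $|\ell(u)+1|\leq C\eta$. For small $\eta$ this is incompatible with $|\ell(u)|\leq\eta\|u\|_{\trho}\leq C\eta$. So $u\notin H^{1,p}_{\trho}$, and (ii) fails. As $t_0$ can be arbitrarily small, the last assertion follows too.
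\end{proof}

\section{Examples and Extensions}\label{sec:7}

We now translate the divergence condition into more familiar terms, and then give two variants of Theorem~\ref{thm:suff}.

\subsection{Moments and exponential integrability}
Conditions \eqref{eq:Zhikov} and \eqref{eq:Carleman} force the measure to be finite, since $\rho^n+\rho^{-n}\geq1$. In this subsection we therefore assume that $X$ is compact and take $B=X$.

\begin{prop}\label{prop:moments}
Let $\mm$ be a nonatomic doubling measure, let $1\leq q<p$ and let $0<\rho<\infty$ $\mm$-a.e.
\begin{itemize}
\item[(i)] Condition \eqref{eq:Zhikov} implies \eqref{eq:Carleman}, and \eqref{eq:Carleman} implies $\rho\in\mathcal D_{p,q}(X,\mm)$.
\item[(ii)] If $\rho$ and $\rho^{-q/(p-q)}$ belong to $L^r(\mm)$ for some $r>1$, then $\rho\in\mathcal D_{p,q}(X,\mm)$ if and only if
\begin{equation}\label{eq:simplediv}
\int_0\frac{\ud t}{t\,\bigl(\rho^*(t)\,(\rho^{-1})^*(t)\bigr)^{1/p}}=\infty .
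\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $a_n:=\|\rho\|_{L^n(\mm)}\|\rho^{-1}\|_{L^n(\mm)}$. The sequence $\mm(X)^{-2/n}a_n$ is nondecreasing and comparable to $a_n$. So if $\sum_na_n^{-1/p}<\infty$, then $na_n^{-1/p}\to0$ and \eqref{eq:Zhikov} fails. If \eqref{eq:Carleman} holds, then all $a_n$ are finite. For large $n$ and $t\in[e^{-n},e^{1-n}]$, H\"older's inequality gives
\[
\Bigl(\frac{\Theta(t)}t\Bigr)^p=\frac{R(t)}t\Bigl(\frac{S(t)}t\Bigr)^{(p-q)/q}\leq t^{-2/n}a_n\leq e^2a_n .
\]
Thus the integral of $1/\Theta$ over this interval is at least $(e^2a_n)^{-1/p}$.

(ii) Let $r':=r/(r-1)$. H\"older's inequality gives $R(t^{r'})\leq t\|\rho\|_{L^r(\mm)}$. For small $t$ it follows that
\[
\rho^*(t)\leq\frac{R(t)}t\leq\|\rho\|_{L^r(\mm)}+\rho^*(t^{r'})\leq C\rho^*(t^{r'}).
\]
The same holds for $\sigma$ and $S$, and $(\sigma^*)^{(p-q)/q}=(\rho^{-1})^*$. The substitution $t\mapsto t^{r'}$ multiplies $\ud t/t$ by a constant, so the two integrals diverge together.
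\end{proof}

In particular, Theorem~\ref{thm:suff} contains \cite[Theorem~4.1]{APS}. The next two examples show that it is strictly stronger.

\begin{es}{\rm
Let $\rho\geq1$ satisfy $\rho^*(t)=(\log\frac1t)^p(\log\log\frac1t)^a$ for small $t$, where $a>0$. Then $\|\rho\|_{L^n(\mm)}$ is comparable to $n^p(\log n)^a$ for large $n$, so \eqref{eq:Zhikov} fails. Conditions \eqref{eq:Carleman} and \eqref{eq:div} both hold if $a\leq p$, and both fail if $a>p$.}
\end{es}

\begin{es}{\rm
Put $a_1:=1$, $\delta_1:=\mm(X)/4$, and define $\delta_{k+1}:=\delta_ke^{-a_k}$ and $a_{k+1}:=a_k+e^{1/\delta_{k+1}}$. Choose pairwise disjoint sets $E_k,E_k'$ with $\mm(E_k)=\mm(E_k')=\delta_k/a_k$. Let $\rho=a_k$ on $E_k$, $\rho=a_k^{1-p}$ on $E_k'$, and $\rho=1$ elsewhere. For $q=1$ and $t\geq\delta_{k+1}$, both $R(t)$ and $S(t)$ are at most $a_kt+2\delta_{k+1}\leq3a_kt$. Hence $\int_{\delta_{k+1}}^{\delta_k}\ud t/\Theta\geq1/3$ for each $k$, and \eqref{eq:div} holds. However, $\delta_ka_k^{r-1}\to\infty$ for every $r>1$, so neither $\rho$ nor $\rho^{-1/(p-1)}$ belongs to $L^r(\mm)$.}
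\end{es}

We can also decide exactly which exponential classes are sufficient.

\begin{cor}
Let $(X,\ud,\mm)$ be as in Theorem~\ref{thm:nec}. Let $\Phi,\Psi$ be increasing homeomorphisms of $[0,\infty)$ such that $\Phi(s)/\log s\to\infty$ and $\Psi(s)/\log s\to\infty$ as $s\to\infty$. Then $H^{1,p}_\rho=W^{1,p}_\rho$ for every $\rho$ with $e^{\Phi(\rho)}+e^{\Psi(1/\rho)}\in L^1(\mm)$ if and only if
\[
\int_1^\infty\bigl(\Phi^{-1}(s)\,\Psi^{-1}(s)\bigr)^{-1/p}\,\ud s=\infty .
\]
For $\Phi(s)=s^\alpha$ and $\Psi(s)=s^\beta$, this means $1/\alpha+1/\beta\leq p$.
\end{cor}

\begin{proof}
Such a weight has finite moments of all orders. By Markov's inequality, $\rho^*(t)\leq\Phi^{-1}(\log(C/t))$ and $(\rho^{-1})^*(t)\leq\Psi^{-1}(\log(C/t))$. If the integral diverges, then \eqref{eq:simplediv} holds and Theorem~\ref{thm:suff} applies. If it converges, take a weight with $\rho^*(t)=\Phi^{-1}(\frac12\log\frac1t)$ and $(\rho^{-1})^*(t)=\Psi^{-1}(\frac12\log\frac1t)$ for small $t$. This weight violates \eqref{eq:simplediv}, and all its rearrangements belong to the given class. By Theorem~\ref{thm:nec}, the equality fails for one of them.
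\end{proof}

\begin{oss}[Scope of Theorem~\ref{thm:nec}]{\rm
Condition \eqref{eq:div} is not necessary for an individual weight. For instance, it fails for the Muckenhoupt weight $|x|^{-1/2}$ on the unit disc. Also, some assumption on the space is needed. On $[0,1]$ with Lebesgue measure, \eqref{eq:HW} holds for every $p$-weight, as one sees by truncating the derivative and integrating. We do not determine the optimal condition for each individual space whose measure is concentrated on countably many rectifiable curves.}
\end{oss}

\subsection{Weaker Poincar\'e inequalities and Muckenhoupt factors}
For $1\leq q<p$ and $\rho^{-q/(p-q)}\in L^1(\mm)$, let $W^{1,p}_{\rho,q}$ be defined like $W^{1,p}_\rho$, with $W^{1,q}(X,\ud,\mm)$ and $|\nabla f|_{q,\mm}$ in place of $W^{1,1}(X,\ud,\mm)$ and $|\nabla f|_w$; see \cite[Section~5.3]{APS}. For $q>1$, the Muckenhoupt class $A_q(\mm)$ consists of the weights $\omega$ for which $\bigl(\fint_B\omega\,\ud\mm\bigr)\bigl(\fint_B\omega^{-1/(q-1)}\ud\mm\bigr)^{q-1}$ is bounded over all balls $B$.

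\begin{teo}\label{teo:ext}
Let $1<q<p$.
\begin{itemize}
\item[(i)] Let $(X,\ud,\mm)$ be a $\PI_q$ space, $\rho\in L^1_{\rm loc}(\mm)$ and $\rho^{-q/(p-q)}\in L^1(\mm)$. If $X$ is covered by balls $B$ with $\rho\in\mathcal D_{p,q}(B,\mm)$, then $\Lip(X)\cap W^{1,p}_{\rho,q}$ is dense in $W^{1,p}_{\rho,q}$.
\item[(ii)] Let $(X,\ud,\mm)$ be a $\PI_1$ space and let $\rho=\omega\rho_0$ be a $p$-weight, with $\omega\in A_q(\mm)$. If $X$ is covered by balls $B$ with $\rho_0\in\mathcal D_{p,q}(B,\omega\mm)$, then $H^{1,p}_\rho=W^{1,p}_\rho$.
\end{itemize}
\end{teo}

\begin{proof}
For (i), repeat the proof of Theorem~\ref{thm:suff} with $g=|u|+|\nabla u|_{q,\mm}$ and $E_\lambda=B\cap\{M_\mm(g^q)>\lambda^q\}$. Propositions~\ref{prop:trunc} and~\ref{prop:average} were stated in this generality.

For (ii), put $\nu:=\omega\mm$. By H\"older's inequality and the $A_q$ condition, $\fint_{B'}g\,\ud\mm\leq C(\fint_{B'}g^q\,\ud\nu)^{1/q}$ for every ball $B'$ and every $g\geq0$. Hence $\nu$ is doubling and $M_\mm g\leq C(M_\nu(g^q))^{1/q}$. In the proof of Theorem~\ref{thm:suff}, the function $\zeta u_{C\lambda}$ therefore agrees with $u$ $\mm$-a.e.\ outside $E_\lambda:=B\cap\{M_\nu(g^q)>\lambda^q\}$. Since $\rho_0\nu=\rho\mm$, we conclude as before, applying Proposition~\ref{prop:average} to $\rho_0$ and $\nu$.
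\end{proof}

A complete $\PI_p$ space is a $\PI_q$ space for some $q<p$ \cite{KZ}, and a weight in $A_p(\mm)$ belongs to $A_q(\mm)$ for some $q<p$ \cite{ST}. By Proposition~\ref{prop:moments}(i), Theorem~\ref{teo:ext} therefore contains the density statements of \cite[Theorems~5.5 and~5.6]{APS}, with the Carleman condition \eqref{eq:Carleman} in place of \eqref{eq:Zhikov}.

\end{document}
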